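\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pinf}{\partial_{\infty}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{On the asymptotic Dirichlet problem for the minimal surface system on a Cartan-Hadamard manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be an $n$-dimensional Cartan-Hadamard manifold whose sectional curvature lies between two negative constants. We answer the following question: is every continuous map $\varphi:\pinf M\to\R^m$ the boundary value of a map $u:M\to\R^m$ whose graph is minimal in $M\times\R^m$? For $m=1$ the answer is known to be yes. For $m\ge2$ we prove that it is yes when $n=2$, even without a lower curvature bound, and that it is no on every such manifold of dimension $n\ge3$. Data of small oscillation are attained in all dimensions.

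Isolated singularities at infinity behave in the opposite way. For $m\geq 2$ they are always removable when $n\ge3$, with no growth assumption, and they need not be removable when $n=2$.
\end{abstract}

\section{Introduction}

Let $M$ be a Cartan-Hadamard manifold of dimension $n\ge2$, with metric $g$ and sectional curvature $K$. We write $\pinf M$ for its sphere at infinity and give $\bar M=M\cup\pinf M$ the cone topology of \cite{EO}, in which it is a closed ball. We call $M$ \emph{pinched} if $-b^2\le K\le-1$ for some $b\geq 1$. Any other negative upper bound is reduced to $-1$ by a change of scale.

The graph of a smooth map $u:M\to\R^m$ is a minimal submanifold of $M\times\R^m$ exactly when $u$ solves the \emph{minimal surface system}
\begin{equation}\label{mss}
\tr\left(G^{-1}\Hess u^\alpha\right)=0,\quad \alpha=1,\dots,m,\qquad G=I+du^{t}du .
\end{equation}
Given $\varphi\in C^0(\pinf M,\R^m)$, the asymptotic Dirichlet problem asks for a map $u\in C^\infty(M,\R^m)\cap C^0(\bar M,\R^m)$ that solves \eqref{mss} and equals $\varphi$ on $\pinf M$. We call such a map a \emph{solution with data} $\varphi$.

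In codimension $m=1$ the problem is well understood. Nelli and Rosenberg \cite{NR} treated the hyperbolic plane, G\'alvez and Rosenberg \cite{GR} all Cartan-Hadamard surfaces with $K\le-1$, and Ripoll and Telichevesky \cite{RT} a class of manifolds containing all the pinched ones. Weaker curvature conditions are considered in \cite{CHR} and in the works surveyed in \cite{He}. On a pinched manifold all continuous data are attained, as they are for harmonic functions \cite{A,Su} and for bounded harmonic maps into Cartan-Hadamard manifolds \cite{ACM}.

For $m\ge2$ the existing theory concerns bounded domains. Lawson and Osserman \cite{LO} showed, by the method of Rad\'o, that all continuous data are attained on the Euclidean disc. They also showed that if a $C^2$ map $\varphi:S^{n-1}\to S^{m-1}$, $m<n$, is not null-homotopic, then its large multiples are not attained on the Euclidean ball. Existence under smallness conditions on the derivatives of the data is proved in \cite{W} and \cite{DJX}. As far as we know, the solvability of the problem at infinity has not been decided for any $m\ge2$, even on the hyperbolic spaces. We decide it here for all $n$ and $m$.

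Our first result extends the theorems of Nelli-Rosenberg and G\'alvez-Rosenberg to every codimension.

\begin{theorem}\label{surf}
Let $M$ be a Cartan-Hadamard surface with $K\le-1$, and let $m\ge1$. For every $\varphi\in C^0(\pinf M,\R^m)$ there is a solution with data $\varphi$.
\end{theorem}

The usual exhaustion argument needs an interior gradient estimate, and the estimate of codimension one does not carry over to systems. For instance, the maps $\sqrt{1-k^{-2}}\,\cosh(x_1)\,e^{ikx_2}$, $k\geq 2$, which are of the type found by Osserman \cite{O}, solve \eqref{mss} on $\R^2$. They are locally uniformly bounded, while their gradients tend to infinity at every point. We exclude such a degeneration by a global argument in conformal parameters.

In higher dimensions the answer is negative on every pinched manifold.

\begin{theorem}\label{non}
Let $M$ be pinched, $n\ge3$ and $m\ge2$.
\begin{enumerate}
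\item[(a)] There is a nonempty open set $\mathcal U\subset C^0(\pinf M,\R^2)$ with the following property. If $\varphi\in\mathcal U$ is regarded as a map into $\R^m$, then for all sufficiently large $R$ there is no solution with data $R\varphi$.
\item[(b)] If $m<n$, the same conclusion holds for every continuous map $\varphi:\pinf M\to\R^m\setminus\{0\}$ that is not null-homotopic in $\R^m\setminus\{0\}$.
\end{enumerate}
\end{theorem}

Since $\mathcal U$ is open, it contains smooth maps of the sphere. Together with the case $m=1$ from \cite{RT}, the two theorems give:

\begin{corollary}
On a pinched Cartan-Hadamard manifold, the asymptotic Dirichlet problem for \eqref{mss} is solvable for all continuous data if and only if $n=2$ or $m=1$.
\end{corollary}

Part (b) of Theorem \ref{non} is the counterpart at infinity of the Lawson-Osserman theorem. It says nothing when $n=3$ or $m=2$, and the proof in \cite{LO}, which compares two estimates for the finite volume of the graph, is not available here. We show instead that, for $m<n$ and large data, each level set of a solution stays near any convex set that contains a neighborhood of its trace at infinity. For part (a) we then use a loop in a punctured plane that is essential but becomes contractible as soon as any one puncture is filled in.

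The data in Theorem \ref{non} have to be large. No modulus of continuity is required in the next result.

\begin{theorem}\label{small}
Let $M$ be pinched. There is $\varepsilon_0=\varepsilon_0(n,b)>0$ such that, for every $m$ and every $\varphi\in C^0(\pinf M,\R^m)$ with $\diam\varphi(\pinf M)\le\varepsilon_0$, there is a solution with data $\varphi$.
\end{theorem}

Our last result concerns the points at which the boundary condition may be omitted. Bonorino and Ripoll \cite{BR} proved that isolated singularities at infinity are removable for $m=1$ when $M$ is a pinched surface or a hyperbolic space. In higher codimension the answer depends on $n$.

\begin{theorem}\label{sing}
Let $M$ be pinched, $m\ge2$, and let $E\subset\pinf M$ be finite and nonempty. Suppose that $u\in C^\infty(M,\R^m)\cap C^0(\bar M\setminus E,\R^m)$ solves \eqref{mss} and agrees on $\pinf M\setminus E$ with some $\varphi\in C^0(\pinf M,\R^m)$. If $n\ge3$, then $u$ extends continuously to $\bar M$. If $n=2$, there are unbounded maps $u$ satisfying these hypotheses.
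\end{theorem}

\section{Proof of the theorems}

Throughout, $K\le-1$. Fix $o\in M$, put $r=\dist(o,\cdot)$ and $B_\rho=\{r<\rho\}$, and identify $\pinf M$ with the unit sphere $S\subset T_oM$. For $x\ne o$ let $\theta(x)\in S$ be the direction of $x$. For a $C^1$ map $w$ into $\R^m$ we set
$$L_wf=\tr\left(G^{-1}\Hess f\right),\qquad G=I+dw^tdw .$$
When $w=u$ solves \eqref{mss} we write $L=L_u$. In that case, for every $y\in\R^m$,
\begin{equation}\label{tau}
L|u-y|^2=2\tau,\qquad \tau:=n-\tr G^{-1},\qquad 0\le\tau\le m .
\end{equation}
Indeed $\tr(G^{-1}du^tdu)=\tr(I-G^{-1})$, and $I-G^{-1}$ has eigenvalues in $[0,1)$ and rank at most $m$. By the maximum principle, a solution with data $\varphi$ takes its values in the convex hull of $\varphi(\pinf M)$.

All our barriers are functions of the distance to a convex set. The sets we need are provided by the following known fact.

\begin{lemma}\label{convex}
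Suppose that $M$ is pinched or that $n=2$. Let $W$ be a neighborhood in $\bar M$ of a point $\xi\in\pinf M$.
\begin{enumerate}
\item[(i)] There is a nonempty closed convex set $C\subset M$ such that $M\setminus C\subset W$ and $\dist(x,C)\to\infty$ as $x\to\xi$.
\item[(ii)] There are a closed convex set $C\subset M$ and an open neighborhood $O\subset W$ of $\xi$ in $\bar M$ such that $O\cap M\subset C$ and $\{\dist(\cdot,C)\le1\}\subset W$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n=2$, use the two half-planes bounded by a geodesic whose endpoints are close to $\xi$ and lie on opposite sides of it.

If $M$ is pinched, the closed convex hull of a set lies within a distance depending only on $b$ of the union of the segments joining its points. This is \cite[Proposition 2.5.4]{Bo}, based on \cite{A}, applied to that union, which is uniformly quasiconvex. The sets $W_t=\{x:(x|\xi)_o>t\}$, defined by the Gromov product, form a neighborhood basis at $\xi$. Since triangles are uniformly thin, there is $c=c(b)$ such that the hull of $M\setminus W_t$ misses $W_{t+c}$ and the hull of $M\cap W_t$ lies in $W_{t-c}$. As $(\cdot|\xi)_o$ is $1$-Lipschitz, these hulls satisfy (i) and (ii) for large $t$.
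\end{proof}

The distance $d$ to a nonempty closed convex set is $C^1$ outside the set, with unit gradient. It need not be $C^2$, but this causes no difficulty.

\begin{lemma}\label{touch}
Let $d_1,\dots,d_k$ be the distances to nonempty closed convex sets, and let $x$ be a point where all $d_i>1$. Suppose that $f-\sum F_i(d_i)$ has a local maximum at $x$, where $f$ and the $F_i$ are $C^2$ and $F_i'<0$. Put $\nu_i=\nabla d_i(x)$. Then at $x$ we have $\nabla f=\sum F_i'\nu_i$ and, for any $w$,
\begin{equation}\label{key}
L_wf\le\sum_i\left(F_i''\,s_i-\tfrac34|F_i'|\,t_i\right).
\end{equation}
Here $s_i=\langle G^{-1}\nu_i,\nu_i\rangle\in(0,1]$, and $t_i=\tr G^{-1}-s_i>0$ is the trace of $G^{-1}$ on $\nu_i^\perp$.
\end{lemma}

\begin{proof}
Along every unit speed geodesic, $y=\sinh d_i$ satisfies $y''\ge y$ in the sense of distributions \cite{AB}. Hence
$$\sinh d_i(\exp_xv)\ge\sinh d_i(x)\cosh|v|+\cosh d_i(x)\,\langle\nu_i,v\rangle\frac{\sinh|v|}{|v|}.$$
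Write the right side as $\sinh\psi_i(\exp_xv)$. Then $\psi_i$ is smooth, $\psi_i\le d_i$ with equality at $x$, and at $x$
$$\nabla\psi_i=\nu_i,\qquad \Hess\psi_i=\tanh d_i\,(g-\nu_i\otimes\nu_i).$$
Since $F_i$ decreases, $f-\sum F_i(\psi_i)$ also has a local maximum at $x$. Both assertions follow, because $\tanh1>3/4$.
\end{proof}

The next barrier works for all $n$ and $m$, but its rate of decay depends on its height.

\begin{lemma}\label{bounded}
Let $u$ solve \eqref{mss} on an open set, and let $y\in\R^m$, $\kappa>0$ and $\varepsilon=\min\{1/4,(2\kappa)^{-1/2}\}$. If $k\in\{1,2\}$ and the $d_i$ are as above, then
$$|u-y|^2-\kappa\sum_{i=1}^ke^{-\varepsilon d_i}$$
has no local maximum at a point where all $d_i>1$.
\end{lemma}

\begin{proof}
At such a maximum, \eqref{tau} and \eqref{key} give
$$2\tau\le\kappa\varepsilon\sum_ie^{-\varepsilon d_i}\left(\varepsilon-\tfrac34t_i\right),\qquad t_i=n-\tau-s_i\ge1-\tau .$$
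If $\tau\le1/2$, the right side of the first inequality is negative. If $\tau>1/2$, it is at most $2\kappa\varepsilon^2\le1<2\tau$. Both cases are impossible.
\end{proof}

\subsection{Proof of Theorem \ref{surf}}

Choose smooth maps $\varphi_j:S\to\R^m$ converging uniformly to $\varphi$, and $A>0$ with $|\varphi_j|\le A$ for all $j$. We first solve the problem on $B_j$ by Rad\'o's method, as is done in \cite{LO} for the Euclidean disc.

The graph of $\varphi_j\circ\theta$ over $\partial B_j$ is a smooth Jordan curve in $M\times\R^m$. By the solution of the Plateau problem \cite{Mo,HH}, there is a continuous map $(h_j,v_j):\bar\D\to M\times\R^m$, harmonic and weakly conformal in the unit disc $\D$, that sends $\partial\D$ homeomorphically onto this curve. No condition on the geometry of $M$ at infinity is needed for this, since the nearest point projection onto a compact convex set containing the curve does not increase energy. The map $h_j$ is harmonic, its target has $K\le0$, and it sends $\partial\D$ homeomorphically onto the boundary of the convex disc $B_j$. By the univalence theorem of \cite{SY,J}, it is a homeomorphism of $\bar\D$ onto $\bar B_j$ and a diffeomorphism in $\D$. We may assume that it preserves orientation. Thus
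$$u_j=v_j\circ h_j^{-1}$$
solves \eqref{mss} in $B_j$, equals $\varphi_j\circ\theta$ on $\partial B_j$, and satisfies $|u_j|\le A$. We remain free to compose $(h_j,v_j)$ with a conformal automorphism of $\D$.

Let $\lambda_1\ge\lambda_2\geq 0$ be the singular values of $dh_j$, and put
$$P=\tfrac14(\lambda_1+\lambda_2)^2,\qquad Q=\tfrac14(\lambda_1-\lambda_2)^2,\qquad J=P-Q=\lambda_1\lambda_2 .$$
The Bochner formulas \cite{SY} state that
\begin{equation}\label{boch}
\Delta\log P=-2KJ\ \text{ where }P>0,\qquad \Delta\log Q=2KJ\ \text{ where }Q>0,
\end{equation}
with $\Delta$ the Euclidean Laplacian and $K$ evaluated along $h_j$. Since $(h_j,v_j)$ is conformal and $v_j$ is a bounded harmonic function,
\begin{equation}\label{hopf}
4\sqrt{PQ}=\lambda_1^2-\lambda_2^2\le|dv_j|^2\le c_0(1-|z|^2)^{-2},
\end{equation}
where $c_0$ depends only on $A$ and $m$. We estimate $P$ through the conformal metric $P|dz|^2$, as in the work of Wan \cite{Wan} on harmonic diffeomorphisms.

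\begin{lemma}\label{twosided}
We have $P(z)\le(4+c_0)(1-|z|^2)^{-2}$ in $\D$. Moreover, for every $\rho>0$ there is $c(\rho)>0$, independent of $j$, such that
\begin{equation}\label{lower}
P(z)\ge c(\rho)(1-|z|^2)^{-2}\qquad\text{if } h_j(z)\in B_\rho\text{ and }j>\rho+2 .
\end{equation}
\end{lemma}

\begin{proof}
For $0<\varrho<1$, the function $(\varrho^2-|z|^2)^2P$ on $\{|z|\le\varrho\}$ has an interior maximum. At that point, by \eqref{boch},
$$2(P-Q)\le\Delta\log P\le 8(\varrho^2-|z|^2)^{-2}.$$
Since $Q\le\sqrt{PQ}$, it follows from \eqref{hopf} that the maximum is at most $4+c_0$. Letting $\varrho\to1$ gives the upper bound.

The metric $\gamma=4P|dz|^2$ satisfies $\gamma\ge h_j^*g$. Its curvature is $KJ/(4P)\ge K/4$. If $h_j(z)\in B_\rho$, the $\gamma$-ball of radius $1$ about $z$ is mapped into $B_{\rho+1}$. This ball is therefore relatively compact in $\D$, and on it the curvature of $\gamma$ has a lower bound depending only on $\rho$ and $M$. Let $T$ be a conformal automorphism of $\D$ with $T(z)=0$. Its real and imaginary parts are $\gamma$-harmonic and bounded by $1$. The gradient estimate of Cheng and Yau \cite{CY} then bounds $|T'(z)|^2/P(z)$ in terms of $\rho$ and $M$. As $|T'(z)|=(1-|z|^2)^{-1}$, this is \eqref{lower}.
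\end{proof}

We claim that on each compact subset of $M$ the derivatives of $u_j$ of each order are bounded as $j\to\infty$. It suffices to show the following: along any subsequence, and for any points $x_j\to x_0\in M$, a further subsequence of $u_j$ converges smoothly near $x_0$.

Normalize so that $h_j(0)=x_j$. By Lemma \ref{twosided} the harmonic maps $h_j$ are locally uniformly Lipschitz. Hence a subsequence of $(h_j,v_j)$ converges in $C^\infty_{\rm loc}(\D)$ to a harmonic map $(h,v)$. From now on $P,Q,J$ refer to $h$. We have $J\ge0$, and \eqref{boch}, \eqref{hopf} and \eqref{lower} hold for $(h,v)$. In particular $P>0$ everywhere.

Suppose that $J(0)=0$. Near any zero of $J$ we have $Q>0$, and $\omega=\log(P/Q)\ge0$ satisfies
$$\Delta\omega=-4KQ(e^\omega-1)\le c\,\omega$$
for some constant $c$. By the strong maximum principle the zero set of $J$ is open, so $J\equiv0$. Thus $h$ has rank one everywhere, and its image lies in a geodesic \cite[Theorem 3]{Sa}. Let $\ell:\D\to\R$ be the arclength parameter of $h$ along this geodesic. Then $\ell$ is harmonic, and by \eqref{hopf}
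$$|\nabla\ell|^2=4P\le|dv|^2 .$$
By the Littlewood-Paley identity, a harmonic function $f$ belongs to the Hardy class $h^2$ exactly when $\int_\D|\nabla f|^2(1-|z|)<\infty$. The components of $v$ are bounded, so they belong to $h^2$, and hence so does $\ell$. Consequently, for almost every $\zeta\in\partial\D$, the function $\ell$ has a finite radial limit at $\zeta$ and
$$\int_0^1|\nabla\ell(\varrho\zeta)|^2(1-\varrho)\,d\varrho<\infty .$$
Along such a radius $h$ stays in some $B_\rho$, so \eqref{lower} makes this integral diverge. This contradiction shows that $J(0)>0$. By the inverse function theorem, $u_j=v_j\circ h_j^{-1}$ converges smoothly near $x_0$. The claim is proved.

A subsequence of $u_j$ therefore converges in $C^\infty_{\rm loc}(M)$ to a solution $u$ of \eqref{mss}. It remains to find its boundary values. Fix $\xi\in\pinf M$ and $\eta>0$. By Lemma \ref{convex}(i) there is a closed convex set $C$ containing $o$, with distance function $d$, such that $|\varphi\circ\theta-\varphi(\xi)|\le\eta/2$ on $M\setminus C$ and $d(x)\to\infty$ as $x\to\xi$. Take $\kappa=4eA^2$ and $\varepsilon$ as in Lemma \ref{bounded}. For large $j$ the inequality
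$$|u_j-\varphi(\xi)|^2\le\eta^2+\kappa e^{-\varepsilon d}$$
holds on $\bar B_j\cap\{d\le1\}$ and on $\partial B_j$. By Lemma \ref{bounded} it holds in all of $B_j$. Letting $j\to\infty$ and then $x\to\xi$, we get $\limsup_{x\to\xi}|u(x)-\varphi(\xi)|\le\eta$. Since $\xi$ and $\eta$ are arbitrary, $u$ is a solution with data $\varphi$. \qed

\subsection{Proof of Theorem \ref{non}}

When $m<n$, the kernel of $du$ is nontrivial and $G$ is the identity on it. This gives a boundary estimate that does not depend on the size of the data.

\begin{lemma}\label{equi}
Let $m<n$, $\varphi\in C^0(\pinf M,\R^m)$, $\xi\in\pinf M$ and $\eta>0$. There is a neighborhood $W$ of $\xi$ such that, for every $R>0$, every solution $u$ with data $R\varphi$ satisfies $|u/R-\varphi(\xi)|\le\eta$ in $W$.
\end{lemma}

\begin{proof}
Choose $C$ by Lemma \ref{convex}(i) so that $|\varphi-\varphi(\xi)|\le\eta/2$ at all points of $\pinf M$ in the closure of $M\setminus C$. Let $d=\dist(\cdot,C)$ and $A>\diam\varphi(\pinf M)$. For a unit vector $a\in\R^m$ put
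$$f=\langle a,u/R-\varphi(\xi)\rangle-\eta/2,\qquad F(d)=Ae^{(1-d)/2}.$$
Then $f\le F(d)$ where $d\le1$, and $\limsup f\le0$ along divergent sequences in $\{d\ge1\}$. If $f-F(d)$ were positive somewhere, it would therefore have a maximum at a point where $d>1$. At that point $\nabla f=F'\nu$, so $\nu$ is orthogonal to $\ker du$. Hence $t\ge1$ in \eqref{key}, and
$$0=Lf\le|F'|\left(\tfrac12-\tfrac34\right)<0,$$
which is absurd. Thus $|u/R-\varphi(\xi)|\le\eta/2+F(d)$ in $M$, and $F(d(x))\to0$ as $x\to\xi$.
\end{proof}

We can now locate the level sets of a solution.

\begin{lemma}\label{level}
Let $m<n$, $\varphi\in C^0(\pinf M,\R^m)$ and $y\in\R^m$. Let $O\subset\bar M$ be an open set containing $\varphi^{-1}(y)$, and let $C\supset O\cap M$ be a nonempty closed convex set. There is $R_0$ such that, if $R\ge R_0$ and $u$ is a solution with data $R\varphi$, then
$$x\in M,\quad u(x)=Ry\qquad\Longrightarrow\qquad\dist(x,C)\le1 .$$
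\end{lemma}

\begin{proof}
The function $|\varphi-y|$ is positive on the compact set $\pinf M\setminus O$. By Lemma \ref{equi} and a finite covering, there are $\eta,\rho>0$, independent of $R$ and $u$, such that
\begin{equation}\label{far}
|u-Ry|\ge\eta R\qquad\text{on }\{r\ge\rho\}\setminus C .
\end{equation}
So we only need to consider $x\in B_\rho$. Put $d=\dist(\cdot,C)$ and
$$f=\rho^{-2}\left(r^2-\frac{|u-Ry|^2}{2m}\right).$$
Since $\Hess r^2\ge2g$, we have $Lr^2\ge2\tr G^{-1}\ge2(n-m)\ge2$. By \eqref{tau} it follows that $Lf\ge\rho^{-2}>0$. At an interior maximum of $d+f$, the convexity of $d$ would force $\Hess f\le0$. Hence the maximum of $d+f$ over $\bar B_\rho$ is attained on $\partial B_\rho$.

On $\partial B_\rho\cap C$ we have $d+f\le1$. On $\partial B_\rho\setminus C$, by \eqref{far},
$$d+f\le d(o)+\rho+1-\frac{\eta^2R^2}{2m\rho^2},$$
which is at most $1$ for large $R$. Thus $d+f\le1$ in $B_\rho$. Where $u=Ry$ we have $f\ge0$, and so $d\le1$.
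\end{proof}

\medskip\noindent\emph{Proof of (b).} Apply Lemma \ref{level} twice, with $y=0$, $O=\emptyset$, and $C$ equal to each of two points at distance $3$ from one another. We find that for large $R$ a solution with data $R\varphi$ never vanishes. Since $\bar M$ is a ball, $\varphi$ would then be null-homotopic in $\R^m\setminus\{0\}$.

\medskip\noindent\emph{Proof of (a).} A solution whose data lie in $\R^2$ takes its values in $\R^2$, so we may assume $m=2<n$.

Fix a $2$-plane $\Pi\subset T_oM$, and write $\xi'$ for the orthogonal projection of $\xi\in S$ onto $\Pi$. Let $\Gamma=S\cap\Pi$ and $D=\exp_o(\Pi)\cup\Gamma$. Then $D$ is a closed disc in $\bar M$ with boundary $\Gamma$. The set $S_0=\{\xi\in S:\xi'=0\}$ is compact, nonempty and disjoint from $D$. By Lemma \ref{convex}(ii) we can cover $S_0$ by open sets $O_1,\dots,O_N\subset\bar M\setminus D$ for which there are closed convex sets $C_i$ with
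\begin{equation}\label{miss}
O_i\cap M\subset C_i,\qquad \{\dist(\cdot,C_i)\le1\}\cap D=\emptyset .
\end{equation}
Choose distinct points $y_1,\dots,y_N\in\R^2$ and put $Z=\R^2\setminus\{y_1,\dots,y_N\}$. Let $\mathcal U$ be the set of all $\varphi\in C^0(S,\R^2)$ such that
\begin{equation}\label{U}
\varphi^{-1}(y_i)\subset O_i\ \text{ for all }i,\qquad \varphi|_\Gamma\text{ is not null-homotopic in }Z .
\end{equation}
The first condition implies $\varphi(\Gamma)\subset Z$. Since the sets $S\setminus O_i$ are compact, $\mathcal U$ is open.

Let $\varphi\in\mathcal U$, and suppose that $u$ is a solution with data $R\varphi$. If $R$ is large, Lemma \ref{level} and \eqref{miss} show that $u/R$ omits all the values $y_i$ on $D$. Then $u/R$ contracts $\varphi|_\Gamma$ in $Z$, contrary to \eqref{U}.

It remains to prove that $\mathcal U\ne\emptyset$. The group $\pi_1(Z)$ is free on generators $a_1,\dots,a_N$, where $a_i$ encircles $y_i$. Define
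$$c_1=a_1,\qquad c_k=c_{k-1}a_kc_{k-1}^{-1}a_k^{-1}.$$
These are the classical Brunnian words, familiar from picture-hanging puzzles \cite{De}. By induction $c_k\neq1$, since $c_{k-1}$ is a nontrivial word not involving $a_k$. On the other hand, $c_N$ becomes trivial when any one generator is set equal to $1$. Let $\beta:\Gamma\to Z$ represent $c_N$. Then $\beta$ is not null-homotopic in $Z$, but it is null-homotopic in $Z\cup\{y_i\}$ for each $i$.

Triangulate $S$. For a closed simplex $\sigma$, let $\operatorname{St}\sigma$ be the union of the closed simplices containing $\sigma$, and put
$$I(\sigma)=\{i:\operatorname{St}\sigma\subset O_i\},\qquad Z_\sigma=Z\cup\{y_i:i\in I(\sigma)\}.$$
If $\sigma$ is a face of $\sigma'$, then $Z_\sigma\subset Z_{\sigma'}$. Let $Y$ be the subcomplex formed by the simplices disjoint from $S_0$. We take the triangulation so fine that $\Gamma\subset Y$ and that $I(\sigma)\ne\emptyset$ for every simplex $\sigma$ not in $Y$.

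We construct $\varphi$ skeleton by skeleton, so that $\varphi(\sigma)\subset Z_\sigma$ for all $\sigma$. Extend the map $\xi\mapsto\xi'/|\xi'|$ from $Y$ to the remaining vertices and edges, as a continuous map into the circle $\Gamma$. On $Y$ and on the $1$-skeleton let $\varphi$ be this map followed by $\beta$. If $\sigma$ is a $2$-simplex not in $Y$, then $\varphi|_{\partial\sigma}$ factors through $\beta$. Since $I(\sigma)\ne\emptyset$, it extends to a map $\sigma\to Z_\sigma$. If $\sigma$ is not in $Y$ and has dimension $k\ge3$, then $\varphi(\partial\sigma)\subset Z_\sigma$ by induction. A plane with finitely many punctures has $\pi_{k-1}=0$, so $\varphi$ again extends to a map $\sigma\to Z_\sigma$.

The resulting map satisfies $\varphi|_\Gamma=\beta$. If $\varphi(\xi)=y_i$ and $\xi\in\sigma$, then $i\in I(\sigma)$, so $\xi\in O_i$. Hence $\varphi\in\mathcal U$. \qed

\subsection{Proof of Theorem \ref{small}}

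After a translation, $|\varphi|\le\varepsilon_0\le1$. Let $\mathcal X$ be the set of $w\in C^1(M,\R^m)$ such that, for every unit vector $a$, the function $\langle a,w\rangle$ is $C^{1,1}$ and is bounded by $1$ together with its gradient and its Hessian. This is a compact convex subset of $C^1_{\rm loc}(M,\R^m)$. For $w\in\mathcal X$, the field $G^{-1}$ has eigenvalues in $[1/2,1]$ and a Lipschitz constant depending only on $n$.

Given $w\in\mathcal X$, solve the linear problems $L_wv_j=0$ in $B_j$, $v_j=\varphi\circ\theta$ on $\partial B_j$ \cite[Theorem 6.13]{GT}. Then $|v_j|\le\varepsilon_0$. By \cite{JK}, $M$ has harmonic coordinates on balls of a uniform radius, in which the metric has uniform $C^{1,\alpha}$ bounds. The interior Schauder estimates therefore give uniform local $C^{2,\alpha}$ bounds for $v_j$, and in particular
\begin{equation}\label{schauder}
|\nabla\langle a,v_j\rangle|+|\Hess\langle a,v_j\rangle|\le c(n,b)\,\varepsilon_0\qquad\text{in }B_{j-1},\quad |a|=1 .
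\end{equation}

Fix $\xi\in\pinf M$ and $\eta>0$. Choose $C\ni o$ by Lemma \ref{convex}(i) with $|\varphi\circ\theta-\varphi(\xi)|\le\eta$ outside $C$, and let $d=\dist(\cdot,C)$. For $F(d)=2e^{(1-d)/4}$ the right side of \eqref{key} is negative, because $t\ge1/2$. So $\langle a,v_j-\varphi(\xi)\rangle-F(d)$ has no local maximum where $d>1$, and we obtain
\begin{equation}\label{linbar}
|v_j-\varphi(\xi)|\le\eta+2e^{(1-d)/4}\qquad\text{in }B_j .
\end{equation}
A subsequence of $v_j$ thus converges to a solution $v\in C^2(M)\cap C^0(\bar M)$ of $L_wv=0$ with boundary values $\varphi$. It is unique by the maximum principle, and we denote it by $\mathcal Tw$.

If $c(n,b)\varepsilon_0\le1$, then $\mathcal T$ maps $\mathcal X$ into itself by \eqref{schauder}. The Schauder bounds and \eqref{linbar} do not depend on $w$. Hence, if $w_k\to w$ in $\mathcal X$, every subsequence of $\mathcal Tw_k$ has a further subsequence converging in $C^2_{\rm loc}$ to a solution of $L_wv=0$ with boundary values $\varphi$, that is, to $\mathcal Tw$. So $\mathcal T$ is continuous, and it has a fixed point $u$ by the Schauder-Tychonoff theorem. This map solves \eqref{mss}, is smooth by elliptic regularity, and has data $\varphi$. \qed

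\subsection{Proof of Theorem \ref{sing}}

Let $n\ge3$ and $p\in E$. We first show that $u$ is bounded near $p$. As in \cite{BR}, we use a barrier with infinite boundary values and move the set where it is infinite towards $p$. Our barrier is one for $|u|$, and it plays the role that the Scherk type supersolutions play there.

Let $W$ be an open neighborhood of $p$ in $\bar M$ whose closure contains no other point of $E$. Choose $A\ge1$ so that $|\varphi|\le A-1$ on $\pinf M$ and $|u|\le A-1$ on the compact set $\bar W\setminus W$. Let $C$ be a convex set given by Lemma \ref{convex}(ii) at $p$, and let $d=\dist(\cdot,C)$. We claim that
\begin{equation}\label{scherk}
|u|\le A+\frac{12A^3}{(d-1)^2}\qquad\text{in }W\cap\{d>1\}.
\end{equation}

The set $\{x\in\bar W\cap M:d\ge1,\ |u|\ge A\}$ does not accumulate at $p$, because $C$ contains all points of $M$ near $p$. By the choice of $A$, it is therefore a compact subset of $W\cap M$. If \eqref{scherk} fails, then $(|u|-A)(d-1)^2$ attains on this set a maximum $\kappa>12A^3$, at an interior point $x$. Putting
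$$F(d)=A+\kappa(d-1)^{-2},$$
we see that $|u|-F(d)$ has a local maximum at $x$, with value $0$. At $x$ write $\delta=d-1$ and $q=|F'|=2\kappa\delta^{-3}$, so that $F''=3q/\delta$.

By Lemma \ref{touch}, $\nabla|u|=-q\nu$. Hence $du^tdu\ge q^2\,\nu\otimes\nu$, which gives $s\le(1+q^2)^{-1}$ and $\tau\ge q^2s$. By \eqref{tau},
$$|u|\,L|u|=\tau-q^2s=n-t-(1+q^2)s\ge\max\{2-t,0\},$$
where we used $n\ge3$. Since $|u|=F$ at $x$, inequality \eqref{key} yields
\begin{equation}\label{contra}
\frac{F''}{1+q^2}\ge\frac{\max\{2-t,0\}}{F}+\frac34qt\ge\min\left\{\frac2F,\frac{3q}2\right\}.
\end{equation}
We check that the left side is in fact smaller than both terms of the minimum.

First, $FF''=3Aq/\delta+\frac32q^2$. If $\delta\ge2A$, then $3Aq/\delta\le\frac32q<2+\frac12q^2$. If $\delta<2A$, then $q\delta=2\kappa\delta^{-2}>6A$, so $3Aq/\delta<\frac12q^2$. In both cases $FF''<2(1+q^2)$.

Second, $\delta(1+q^2)>2$. This is clear if $\delta\ge2$, and otherwise $\delta q^2=4\kappa^2\delta^{-5}>\kappa^2/8>2$. Hence $F''<\frac32q(1+q^2)$.

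These two inequalities contradict \eqref{contra}, and \eqref{scherk} is proved. By Lemma \ref{convex}(ii) we can take $C$ in an arbitrarily small neighborhood of $p$, and then $d(x)\to\infty$ for each fixed $x\in M$. Therefore $|u|\le A$ in $W\cap M$.

Now let $\eta>0$. Choose $C_1$ by Lemma \ref{convex}(i) at $p$, so that the closure of $M\setminus C_1$ in $\bar M$ lies in $W$ and $|\varphi-\varphi(p)|\le\eta$ at its points at infinity. Choose $C_2$ by Lemma \ref{convex}(ii) at $p$. Let $d_i=\dist(\cdot,C_i)$, $\kappa=4eA^2$, and let $\varepsilon$ be as in Lemma \ref{bounded}. The closure in $\bar M$ of $\Omega=\{d_1>1,\ d_2>1\}$ is disjoint from $E$. The function
$$|u-\varphi(p)|^2-\kappa\left(e^{-\varepsilon d_1}+e^{-\varepsilon d_2}\right)$$
is nonpositive on $\partial\Omega\cap M$, and its upper limit along divergent sequences in $\Omega$ is at most $\eta^2$. By Lemma \ref{bounded} it is at most $\eta^2$ in $\Omega$. Shrinking $C_2$ to $p$, we get
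$$|u-\varphi(p)|^2\le\eta^2+\kappa e^{-\varepsilon d_1}\qquad\text{where }d_1>1 .$$
Since $d_1(x)\to\infty$ as $x\to p$ and $\eta$ is arbitrary, $u(x)\to\varphi(p)$. This proves the theorem for $n\ge3$.

Finally let $n=2$. Since $K\le-1$, there is a conformal diffeomorphism $z:M\to\D$. By the Schwarz lemma \cite{Y}, applied in both directions, it is bi-Lipschitz for the hyperbolic metric of $\D$. It therefore extends to a homeomorphism of $\bar M$ onto $\bar\D$, and we may assume that it sends a point of $E$ to $1$. Set
$$u=(1-z)\exp\frac{1+z}{1-z},$$
with values in $\mathbb C=\R^2\subset\R^m$. As $u$ is holomorphic, $G$ is a multiple of the identity at each point and the components of $u$ are harmonic, so \eqref{mss} holds. The map $u$ is continuous on $\bar\D\setminus\{1\}$. On the unit circle $|u|=|1-z|$, so its boundary values extend continuously to $z=1$. However, $|u|\to\infty$ as $z\to1$ along the real axis. \qed

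\begin{thebibliography}{ACM}

\bibitem[AB]{AB} S. Alexander, R. L. Bishop, \emph{$\mathcal FK$-convex functions on metric spaces}, Manuscripta Math. 110 (2003), 115--133.

\bibitem[A]{A} M. T. Anderson, \emph{The Dirichlet problem at infinity for manifolds of negative curvature}, J. Differential Geom. 18 (1983), 701--721.

\bibitem[ACM]{ACM} P. Avil\'es, H. I. Choi, M. Micallef, \emph{Boundary behavior of harmonic maps on non-smooth domains and complete negatively curved manifolds}, J. Funct. Anal. 99 (1991), 293--331.

\bibitem[BR]{BR} L. Bonorino, J. Ripoll, \emph{On the nature of isolated asymptotic singularities of solutions of a family of quasi-linear elliptic PDE's on a Cartan-Hadamard manifold}, arXiv:1601.00361.

\bibitem[Bo]{Bo} B. H. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995), 229--274.

\bibitem[CHR]{CHR} J.-B. Casteras, I. Holopainen, J. Ripoll, \emph{Asymptotic Dirichlet problem for $\mathcal A$-harmonic and minimal graph equations in Cartan-Hadamard manifolds}, arXiv:1501.05249.

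\bibitem[CY]{CY} S. Y. Cheng, S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem[De]{De} E. D. Demaine, M. L. Demaine, Y. N. Minsky, J. S. B. Mitchell, R. L. Rivest, M. P\v{a}tra\c{s}cu, \emph{Picture-hanging puzzles}, Theory Comput. Syst. 54 (2014), 531--550.

\bibitem[DJX]{DJX} Q. Ding, J. Jost, Y. L. Xin, \emph{Existence and non-existence of minimal graphs}, J. Math. Pures Appl. 179 (2023), 391--424.

\bibitem[EO]{EO} P. Eberlein, B. O'Neill, \emph{Visibility manifolds}, Pacific J. Math. 46 (1973), 45--109.

\bibitem[GR]{GR} J. A. G\'alvez, H. Rosenberg, \emph{Minimal surfaces and harmonic diffeomorphisms from the complex plane onto certain Hadamard surfaces}, Amer. J. Math. 132 (2010), 1249--1273.

\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

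\bibitem[He]{He} E. Heinonen, \emph{Survey on the asymptotic Dirichlet problem for the minimal surface equation}, arXiv:1909.08437.

\bibitem[HH]{HH} E. Heinz, S. Hildebrandt, \emph{Some remarks on minimal surfaces in Riemannian manifolds}, Comm. Pure Appl. Math. 23 (1970), 371--377.

\bibitem[J]{J} J. Jost, \emph{Univalency of harmonic mappings between surfaces}, J. Reine Angew. Math. 324 (1981), 141--153.

\bibitem[JK]{JK} J. Jost, H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982), 27--77.

\bibitem[LO]{LO} H. B. Lawson, R. Osserman, \emph{Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system}, Acta Math. 139 (1977), 1--17.

\bibitem[Mo]{Mo} C. B. Morrey, \emph{The problem of Plateau on a Riemannian manifold}, Ann. of Math. 49 (1948), 807--851.

\bibitem[NR]{NR} B. Nelli, H. Rosenberg, \emph{Minimal surfaces in $\mathbb H^2\times\R$}, Bull. Braz. Math. Soc. 33 (2002), 263--292.

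\bibitem[O]{O} R. Osserman, \emph{A survey of minimal surfaces}, 2nd ed., Dover, 1986.

\bibitem[RT]{RT} J. Ripoll, M. Telichevesky, \emph{Regularity at infinity of Hadamard manifolds with respect to some elliptic operators and applications to asymptotic Dirichlet problems}, Trans. Amer. Math. Soc. 367 (2015), 1523--1541.

\bibitem[Sa]{Sa} J. H. Sampson, \emph{Some properties and applications of harmonic mappings}, Ann. Sci. \'Ecole Norm. Sup. 11 (1978), 211--228.

\bibitem[SY]{SY} R. Schoen, S.-T. Yau, \emph{On univalent harmonic maps between surfaces}, Invent. Math. 44 (1978), 265--278.

\bibitem[Su]{Su} D. Sullivan, \emph{The Dirichlet problem at infinity for a negatively curved manifold}, J. Differential Geom. 18 (1983), 723--732.

\bibitem[Wan]{Wan} T. Y.-H. Wan, \emph{Constant mean curvature surface, harmonic maps, and universal Teichm\"uller space}, J. Differential Geom. 35 (1992), 643--657.

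\bibitem[W]{W} M.-T. Wang, \emph{The Dirichlet problem for the minimal surface system in arbitrary dimensions and codimensions}, Comm. Pure Appl. Math. 57 (2004), 267--281.

\bibitem[Y]{Y} S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. 100 (1978), 197--203.

\end{thebibliography}

\end{document}
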